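\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cu}[1]{\mathcal{#1}}
\def\e{\mathrm e}
\def\im{\mathrm i}
\def\di{\mathrm d}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Enhanced dissipation from eigenvalues]{Estimating enhanced dissipation from eigenvalues via complex diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a lower bound on the real parts of the eigenvalues of a family $H+\im\gamma F$ implies decay of the semigroup with a prefactor independent of $\gamma$. If $H\ge0$ has $O(\Lambda^p)$ eigenvalues below $\Lambda$ and the spectral gap is at least $c\gamma^a$, then $\norm{\e^{-t(H+\im\gamma F)}}\le2\e^{-c'\gamma^bt}$, where $1/b=1/a+p$. This relation is optimal, and it accounts for the exponents $1/2$ and $1/3$ of the Oseen vortex. It applies to every bounded steady or time-periodic incompressible flow on a closed manifold. As a consequence we estimate the rate in Villani's problem for $-\partial_x^2+x^2+\im\gamma f$, from both sides, for every bounded measurable $f$.
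\end{abstract}
\maketitle

\section{Introduction}

Villani \cite{Villani} proposed the operators
\begin{equation}\label{eq:villani}
L_\gamma=-\partial_x^2+x^2+\im\gamma f(x)\quad\text{on }L^2(\R),
\end{equation}
with $f$ real, as a model for the effect of a large conservative term on dissipation. He asked for conditions on $f$ under which
$$\Sigma(\gamma)=\inf\Re\sigma(L_\gamma)$$
tends to infinity with $\gamma$, and for the rate at which it does so. Lower bounds have come from two sources. For special analytic $f$ one can use complex dilations \cite{GGN,Schenker}. Otherwise one estimates the \emph{pseudospectral bound}
$$\Psi(\gamma)=\Bigl(\sup_{\mu\in\R}\norm{(L_\gamma-\im\mu)^{-1}}\Bigr)^{-1}\le\Sigma(\gamma),$$
which may be smaller than $\Sigma(\gamma)$ by a power of $\gamma$ \cite{GGN}.

We will estimate $\Sigma$ from both sides for an arbitrary real $f\in L^\infty(\R)$. Let $\Phi$ be a primitive of $f$, and for $0<r\le1$ put
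$$\omega(r)=\min_{I,\ell}\ r^{-3/2}\norm{\Phi-\ell}_{L^2(I)}.$$
Here $\ell$ runs over real affine functions and $I$ over intervals of length $r$ with midpoint in $[-1/r,1/r]$. Thus $\omega(r)$ measures how close $f$ comes to a constant on such an interval.

\begin{thm}\label{thm:villani}
There are absolute constants $c,C>0$ such that the following holds for all real $f\in L^\infty(\R)$, all $\gamma>0$ and all $r,\eta\in(0,1]$.
\begin{enumerate}
\item If $\gamma\omega(r)\ge r^{-2}$, then $\Sigma(\gamma)\ge cr^{-2}$.
\item If $\gamma\omega(r)\le c$, then $\Sigma(\gamma')<C\eta^{-1}r^{-2}$ for all $\gamma'\in[\gamma,2\gamma]$ outside a set of measure less than $\eta\gamma$.
\end{enumerate}
In particular, $\Sigma(\gamma)$ exceeds some positive power of $\gamma$ for all large $\gamma$ if and only if $\omega(r)$ exceeds some power of $r$ for all small $r$.
\end{thm}

\begin{rems}
1) If $\omega(r)\asymp r^k$ with $k>0$, then for most $\gamma$ the rate lies between $\gamma^{2/(k+2)}$ and $\gamma^{2/k}$. For $f=1/(1+|x|^\kappa)$ we have $\omega(r)\le Cr^{\kappa+2}$, and Schenker \cite{Schenker} proved that $\Sigma(\gamma)\ge c\gamma^{2/(\kappa+2)}$. So his exponent and the exponent in (2) are both sharp. Theorem \ref{thm:generic} below shows that (1) is sharp, up to a logarithm, for almost every $f$.
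2) The quantity $\omega$ and statement (1) are adapted from Wei's treatment of the circle \cite{Wei}. The new part is (2), which asserts that eigenvalues exist.
\end{rems}

Statement (2) comes from a general principle, which we formulate so as to include time-periodic stirring. Let $H\ge0$ be a self-adjoint operator on a complex Hilbert space $\cu H$, with form domain $\cu Q$ and quadratic form $H[\psi]$. We assume that
$$N(\Lambda)=1+\tr\e^{-H/\Lambda}<\infty\quad\text{for all }\Lambda>0.$$
This is a smoothed count of the modes with energy below $\Lambda$. Let $F(s)$, $s\in\R$, be a measurable family of symmetric forms on $\cu Q$ with $|F(s)[\psi]|\le C(H[\psi]+\norm\psi^2)$. We assume that $F$ either has a period $\tau>0$ or is constant, and in the latter case we put $\tau=0$. Let $S_\gamma(t)$ be the solution operator, from time $0$ to time $t$, of
\begin{equation}\label{eq:ivp}
\partial_t\psi+H\psi+\im\gamma F(\gamma t)\psi=0,
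\end{equation}
and let $\Sigma(\gamma)=-\lim_{t\to\infty}t^{-1}\log\norm{S_\gamma(t)}$. Since $S_\gamma(t)$ is compact for $t>0$, this is the least real part of a Floquet exponent. For constant $F$ we have $S_\gamma(t)=\e^{-tL_\gamma}$ with $L_\gamma=H+\im\gamma F$, and $\Sigma$ and $\Psi$ have the same meaning as before. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Lambda,\gamma_0>0$ with $\gamma_0\ge\tau\Lambda$, and let $0<\eps<1$ and $0<\eta\le1$.
\begin{enumerate}
\item If $\Sigma\ge\Lambda$ on the interval $[\gamma_0,\gamma_0/\eps]$, then for all $\gamma\ge\gamma_0$ and $t\ge0$
$$\norm{S_\gamma(t)}\le\exp\Bigl(\frac8{\eps^2}\,\frac{N(\Lambda)\gamma_0}\gamma-(1-\eps)^2\Lambda t\Bigr).$$
\item If $\Sigma\ge\Lambda$ on a subset of $[\gamma_0,2\gamma_0]$ of measure at least $\eta\gamma_0$, then for all $\gamma\ge\gamma_0$ and $t\ge0$
$$\norm{S_\gamma(t)}\le\exp\Bigl(2\eta\,\frac{N(\Lambda)\gamma_0}\gamma-\frac{\eta\Lambda t}{32}\Bigr).$$
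\end{enumerate}
\end{thm}

In words, a decay rate that holds asymptotically near the coupling $\gamma_0$ holds from time zero, up to constants, once the coupling is multiplied by $N(\Lambda)$. The constants do not involve $F$. For power laws the theorem takes the following form.

\begin{thm}\label{thm:law}
Suppose that $N(\Lambda)\le C\Lambda^p$ for $\Lambda\ge1$ and that $\Sigma(\gamma)\ge c\gamma^a$ for all large $\gamma$, where $a,p>0$, and $a\le1$ if $\tau>0$. Then for some $c'>0$, all large $\gamma$ and all $t\ge0$,
\begin{equation}\label{eq:law}
\norm{S_\gamma(t)}\le2\e^{-c'\gamma^bt},\qquad\text{where}\quad\frac1b=\frac1a+p.
\end{equation}
The exponent $b$ is optimal: for every $p>0$ and $a\in(0,1)$ there are an operator $H$ and a bounded constant $F$ which satisfy the hypotheses and have $\Psi(\gamma)\le C\gamma^b$ for large $\gamma$.
\end{thm}

\begin{rems}
1) Taking Laplace transforms, we see that
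\begin{equation}\label{eq:laplace}
\norm{\e^{-tL_\gamma}}\le A\e^{-\lambda t}\ \text{ for all }t\ge0\quad\Longrightarrow\quad\Psi(\gamma)\ge\lambda/A.
\end{equation}
This is why an upper bound on $\Psi$ proves optimality.
2) In each of the following cases, the bounds $\Sigma\ge c\gamma^a$ and $\Psi\asymp\gamma^b$ were proved by two separate arguments.
$$\begin{array}{lcc}
&a&b\\[2pt]
\text{\eqref{eq:villani} with $f=x$ \cite{GGN}}&2&2/3\\
\text{\eqref{eq:villani} with $f=(1+x^2)^{-k/2}$, $k\ge2$ \cite{GGN}}&2/(k+2)&2/(k+4)\\
\text{the linearized Oseen vortex \cite{LWZ}}&1/2&1/3
\end{array}$$
All three have $p=1$ (for the vortex, on each angular Fourier mode, with uniform constants), and all three satisfy $1/b=1/a+1$. So in each case the lower bound on $\Psi$ follows from the bound on the eigenvalues, and the upper bound on $\Psi$ shows that $a$ cannot be increased.
\end{rems}

The motivation for these questions comes from fluid mechanics. Let $u(x,s)$ be a bounded measurable divergence-free vector field on a closed connected Riemannian manifold of dimension $d$, and consider mean-zero solutions of
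$$\partial_s\theta+u\cdot\nabla\theta=\nu\Delta\theta.$$
The \emph{spectral gap} $g(\nu)$ is their slowest exponential decay rate as $s\to\infty$. The \emph{dissipation time} $T(\nu)$ is the time needed to halve the $L^2$ norm of every solution, from any starting time. This is \eqref{eq:ivp} with $\gamma=1/\nu$, $s=\gamma t$, $H=-\Delta$ and $p=d/2$. Since $\Sigma$ is unchanged by a time shift of $F$, Theorem \ref{thm:law} gives:

\begin{cor}\label{cor:flows}
Let $u$ be steady or time-periodic, and let $0<a\le1$. If $g(\nu)\ge c\nu^{1-a}$ for all small $\nu$, then
$$T(\nu)\le C\nu^{-1+\frac{2a}{2+da}}$$
for all small $\nu$. In particular, a gap that is uniform in $\nu$ forces $T(\nu)\le C\nu^{-d/(d+2)}$.
\end{cor}

Trivially $g\ge(\log2)/T$. Hence a flow improves the spectral gap by a power of $\nu$ if and only if it improves the dissipation time by a power of $\nu$. We do not know whether the exponent in the corollary is optimal within the class of flows.

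Let us compare this with earlier work. Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} characterized the steady flows with $\nu T(\nu)\to0$; see \cite{KSZ} for the periodic case. They set the spectral gap aside, observing that an estimate on it would describe only the limit $t\to\infty$, at times that depend on the coupling. Franke, Hwang, Pai and Sheu \cite{FHPS} then showed that the same steady flows are characterized by $g(\nu)/\nu\to\infty$. Neither result gives a rate. Rates have since been obtained from mixing estimates for the inviscid flow \cite{CDE,FI} and from resolvent estimates, through Wei's inequality $\norm{\e^{-tL_\gamma}}\le\e^{\pi/2-t\Psi(\gamma)}$ \cite{Wei}. With Dirichlet conditions the principal eigenvalue is linked to decay in finite time \cite{BHN}, but that argument uses a positive eigenfunction.

There are also classical estimates that use the eigenvalues of a single operator, such as Carleman's inequality \cite{GK} and the semiclassical maximum principle \cite{TZ}. These divide the decay rate by the number of modes. In our setting they give $\Psi\ge c\Sigma/N(\Sigma)$, that is, $b=a(1-p)$. This says nothing when $p\ge1$, which is the case for \eqref{eq:villani} and for flows in every dimension $d\ge2$. Theorem \ref{thm:main} moves the loss from the rate to the coupling. For this, one value of the coupling is not enough.\footnote{Let $n$ be odd, let $H$ be the $n\times n$ matrix of ones, and let $(\im F)_{jk}=\operatorname{sgn}(k-j)$. Then $L_1$ is triangular and $\Sigma(1)=1$. The unit vector $\phi=n^{-1/2}(1,-1,\dots,1)$ has $F\phi=0$ and $H[\phi]=1/n$. If $\Psi(\gamma)>0$ and $\psi=L_\gamma^{-1}\phi$, then $1=|\ip{\phi,H\psi}|^2\le H[\psi]/n\le1/(n\Psi(\gamma))$. So $\Psi(\gamma)\le1/n$ for every $\gamma$.}

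Theorem \ref{thm:law} describes the largest possible discrepancy between $\Sigma$ and $\Psi$. Gallagher, Gallay and Nier \cite[\S1]{GGN} expected, by analogy with random perturbations of semiclassical operators \cite{HS}, that there is no discrepancy in \eqref{eq:villani} for generic $f$. To complete the picture we confirm this up to a logarithm. Let $h_1,h_2,\dots$ be the normalized real Hermite functions, and recall that $\norm{h_j}_\infty\le1$.

\begin{thm}\label{thm:generic}
Let $f_0\in L^\infty(\R)$ be real, $0<\alpha\le1$ and $\beta>1$. In \eqref{eq:villani} take $f=f_0+\sum_j\xi_jh_j$, where the $\xi_j$ are independent and uniform on $[-\alpha j^{-\beta},\alpha j^{-\beta}]$. Then almost surely
$$\Psi(\gamma)\le\Sigma(\gamma)\le C_\beta\,\Psi(\gamma)\log\gamma$$
for all $\gamma\ge2$ outside a set of finite Lebesgue measure.
\end{thm}

\begin{rems}
1) The perturbation does not depend on $\gamma$. For large $\beta$ and small $\alpha$ it is as small as we like in any given polynomially weighted $C^n$ norm.
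2) By Lemma \ref{lem:psi} below, for such $f$ and $\gamma$ the inequality $\gamma\omega(r)\le r^{-2}$ implies $\Sigma(\gamma)\le Cr^{-2}\log\gamma$. This is a converse to Theorem \ref{thm:villani}(1).
\end{rems}

Why should Theorem \ref{thm:main} hold? On $N$ modes, $L_{\gamma_0}$ may behave like a Jordan block, so the eigenvalues need not be felt before the time $N/\Lambda$. Soon after that time, however, the norm is as small as $\e^{-N}$. Now keep the stirring and its duration fixed, and divide the diffusivity by $N$. If the logarithm of the norm were linear in the diffusivity, we would still have decay by a fixed factor. It is not linear, but it is subharmonic, and that suffices. We therefore continue \eqref{eq:ivp} analytically in the diffusivity. Unlike a complex dilation, this requires no regularity of $F$. The proof has two steps:
\begin{enumerate}
\item A determinant estimate bounds the propagator at those couplings where the eigenvalues are known.
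\item The maximum principle carries this bound to all larger couplings.
\end{enumerate}

\section{Proof}

For complex $\nu$ with $\Re\nu>0$, let $U_\nu(T)$ be the solution operator, from time $0$ to time $T$, of
\begin{equation}\label{eq:nu}
\partial_s\psi+\nu H\psi+\im F(s)\psi=0.
\end{equation}
Thus $S_\gamma(t)=U_{1/\gamma}(\gamma t)$. The forms $\nu H+\im F(s)$ are uniformly bounded on $\cu Q$ and have real part $(\Re\nu)H$. Let
$$\cu W=L^2(0,T;\cu Q)\cap W^{1,2}(0,T;\cu Q^*)\subset C([0,T];\cu H).$$
By Lions' theorem \cite[Ch.~XVIII, \S3]{DL}, the map
$$\psi\mapsto\bigl(\partial_s\psi+\nu H\psi+\im F\psi,\ \psi(0)\bigr)$$
is an isomorphism from $\cu W$ onto $L^2(0,T;\cu Q^*)\times\cu H$. It is affine in $\nu$, so its inverse is holomorphic in $\nu$. Moreover, solutions of \eqref{eq:nu} satisfy $\partial_s\norm\psi^2=-2(\Re\nu)H[\psi]$. Hence $\nu\mapsto U_\nu(T)$ is a holomorphic family of contractions, and
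\begin{equation}\label{eq:subh}
\nu\mapsto\log\norm{U_\nu(T)}\quad\text{is subharmonic and nonpositive for }\Re\nu>0.
\end{equation}

Below, $s_j(\cdot)$ denotes singular values and $\norm\cdot_1$ the trace norm.

\begin{lem}\label{lem:det}
Let $\gamma\ge\tau\Lambda$, $\Sigma(\gamma)\ge\Lambda$ and $\nu=1/\gamma$. Then for $0<\eps<1$ and $T\ge0$
$$\log\norm{U_\nu(T)}\le\frac{8N(\Lambda)}\eps-(1-\eps)\nu\Lambda T.$$
\end{lem}

\begin{proof}
Since $\nu\Lambda\tau\le1$, there is a period $T_0$ of $F$ with $y=\nu\Lambda T_0\in[1,2]$. Put $M=U_\nu(T_0)$, so that $U_\nu(nT_0)=M^n$. The spectral radius of $M$ is at most $\rho_0=\e^{-y}$.

We first bound $\norm M_1$. Let $E_1\le E_2\le\cdots$ be the eigenvalues of $H$. Let $\psi_1,\dots,\psi_k$ solve \eqref{eq:nu} with orthonormal initial data, and let $D(s)$ be their Gram determinant. If $D$ vanishes at some time, it vanishes at all later times. The derivative of $\ip{\psi_i,\psi_j}$ is $-2\nu\ip{H^{1/2}\psi_i,H^{1/2}\psi_j}$. So, as long as $D>0$, the derivative of $\log D$ is $-2\nu$ times the trace of the form $H$ on the span of the $\psi_i(s)$. This trace is at least $E_1+\dots+E_k$. Taking the supremum over initial data, we get
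$$\prod_{j\le k}s_j(M)\le\prod_{j\le k}\e^{-\nu T_0E_j}\quad\text{for all }k.$$
These inequalities for products imply the same inequalities for sums \cite[\S II.3]{GK}. Thus
$$\norm M_1\le\tr\e^{-\nu T_0H}\le N(\Lambda)-1.$$

For trace class operators we have the Carleman-type inequality \cite[\S V.5]{GK}
$$\norm{(1-wM)^{-1}}\,|\det(1-wM)|\le\prod_j\bigl(1+|w|s_j(M)\bigr)\le\e^{|w|\norm M_1}.$$
Let $\rho=\e^{-(1-\eps)y}$ and $|w|=1/\rho$. The eigenvalues $\mu_j$ of $M$ satisfy $|\mu_j|\le\rho_0$ and $\sum|\mu_j|\le\norm M_1$. Since $\log(1-x)\ge-x/(1-x)$ for $0\le x<1$,
$$|\det(1-wM)|\ge\prod_j\bigl(1-|\mu_j|/\rho\bigr)\ge\e^{-\norm M_1/(\rho-\rho_0)}.$$
Also $\rho-\rho_0\ge\eps y\e^{-y}\ge\eps/4$. Cauchy's estimate for the Taylor coefficients of $(1-wM)^{-1}$ now gives
$$\norm{M^n}\le\rho^n\e^{2\norm M_1/(\rho-\rho_0)}\le\rho^n\e^{8(N(\Lambda)-1)/\eps}.$$
Finally, if $nT_0\le T<(n+1)T_0$, then $\norm{U_\nu(T)}\le\norm{M^n}$ and $\rho^n\le\e^{2-(1-\eps)\nu\Lambda T}$.
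\end{proof}

\subsection{Continuation in the diffusivity}
The second step is a form of the two-constants theorem.

\begin{lem}\label{lem:pot}
Let $v\le0$ be subharmonic in the half-plane $\Re\zeta>0$, and let $K>0$.
\begin{enumerate}
\item If $v(\zeta)\le-K\zeta$ on $[\eps,1]$, then $v(\zeta)\le-(1-\eps)K\zeta$ on $(0,1]$.
\item If $v(\zeta)\le-K\zeta$ on a compact set $E\subset[\frac12,1]$, then $v(\zeta)\le-\frac14|E|K\zeta$ on $(0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On the half-plane slit along $[\eps,1]$, the function $(\zeta^2-\eps^2)/(\zeta^2-1)$ omits $(-\infty,0]$. Using the principal square root, we define there the harmonic function
$$w(\zeta)=\Re\left[\zeta-\zeta\sqrt{\frac{\zeta^2-\eps^2}{\zeta^2-1}}\,\right].$$
On the imaginary axis the root is real, so $w=0$. At infinity $w=O(1/|\zeta|)$. Near the slit, the root has nonnegative real part and is $O(|\zeta-1|^{-1/2})$, so that
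$$w(\zeta)\le\Re\zeta+C|\Im\zeta|^{1/2}.$$
Thus $\limsup(v+Kw)\le0$ at every boundary point, including infinity. By the maximum principle $v\le-Kw$. For $0<\zeta<\eps$ the root is at most $\eps$, so $w(\zeta)\ge(1-\eps)\zeta$. On $[\eps,1]$ the claim is part of the hypothesis.

(2) This time let
$$w(\zeta)=\int_E\log\left|\frac{\zeta+s}{\zeta-s}\right|\di s.$$
This function is continuous on the closed half-plane, harmonic off $E$, and zero on the imaginary axis and at infinity. Moreover $w\le2\int_0^{1/4}\log(1+2/x)\,\di x<2$. Since $v\le-K/2$ on $E$, the maximum principle gives $v\le-Kw/4$. For $0<\zeta\le1$ the integrand is at least $2\min(\zeta/s,s/\zeta)\ge\zeta$, so $w(\zeta)\ge|E|\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\gamma\ge\gamma_0$ and $t>0$. Put $T=\gamma t$, $N=N(\Lambda)$ and
$$v(\zeta)=\log\norm{U_{\zeta/\gamma_0}(T)}.$$
By \eqref{eq:subh}, $v$ is subharmonic and nonpositive. We must estimate $v(\gamma_0/\gamma)=\log\norm{S_\gamma(t)}$.

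In case (1), Lemma \ref{lem:det} applies at the coupling $\gamma_0/\zeta$ for each $\zeta\in[\eps,1]$. It gives
$$v(\zeta)\le\frac{8N}\eps-\frac{(1-\eps)\Lambda T}{\gamma_0}\zeta\le-K\zeta,\qquad K=\frac{(1-\eps)\Lambda T}{\gamma_0}-\frac{8N}{\eps^2}.$$
Hence $v(\gamma_0/\gamma)\le-(1-\eps)K\gamma_0/\gamma$, by Lemma \ref{lem:pot}(1) if $K>0$ and trivially otherwise. This implies the stated bound.

In case (2) take $\eps=\frac12$, so that $K=\Lambda T/(2\gamma_0)-32N$. The set $E$ of $\zeta\in[\frac12,1]$ with $v(\zeta)\le-K\zeta$ is compact, because $\e^v$ is continuous. By the same computation, $E$ contains the image of the given set under $\gamma'\mapsto\gamma_0/\gamma'$. Thus $|E|\ge\eta/4$. It follows that $v(\gamma_0/\gamma)\le-\eta K\gamma_0/(16\gamma)$, by Lemma \ref{lem:pot}(2) if $K>0$ and trivially otherwise. This is the stated bound.
\end{proof}

\subsection{The exponent $b$ and its optimality}
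We now prove Theorem \ref{thm:law}. Decreasing $c$ if necessary, we may assume that $c\tau\le1$. For large $\gamma$, put $\Lambda=c_1\gamma^b$ and $\gamma_0=(\Lambda/c)^{1/a}$. Then $\Sigma\ge\Lambda$ on $[\gamma_0,2\gamma_0]$, and $\tau\Lambda=c\tau\gamma_0^a\le\gamma_0$. Furthermore
$$N(\Lambda)\gamma_0\le C\Lambda^{p+1/a}=Cc_1^{1/b}\gamma.$$
Choose $c_1$ so small that $32N(\Lambda)\gamma_0\le\gamma\log2$. Theorem \ref{thm:main}(1) with $\eps=\frac12$ then gives \eqref{eq:law} with $c'=c_1/4$.

For optimality, let $m=2/p$ and $\kappa=m(1/a-1)$, so that
$$a=\frac m{m+\kappa},\qquad b=\frac m{m+\kappa+2}.$$
On $L^2(\R)$ take the form sum $H=|D|^m+|x|^m$, where $D=-\im\partial_x$, and let $F$ be multiplication by $f=1/(1+|x|^\kappa)$. For $p=1$ these are the operators of \cite{Schenker}. By the Golden--Thompson inequality,
$$\tr\e^{-H/\Lambda}\le\frac1{2\pi}\iint\e^{-(|\xi|^m+|x|^m)/\Lambda}\,\di\xi\,\di x=C\Lambda^p.$$

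To bound $\Sigma$ we follow the dilation argument of \cite{Schenker}. In the strip $|\Im w|<\pi/(2\max(m,\kappa))$, the forms
$$L_\gamma^{(w)}=\e^{-mw}|D|^m+\e^{mw}|x|^m+\frac{\im\gamma}{1+\e^{\kappa w}|x|^\kappa}$$
are closed and sectorial on $\cu Q$ and depend holomorphically on $w$. The associated operators have compact resolvent. For real $w$ they are unitarily equivalent to $L_\gamma$ by scaling. So an eigenvalue of $L_\gamma$ is an eigenvalue of $L_\gamma^{(w)}$ for all real $w$, and hence for all $w$ in the strip, by the analytic Fredholm alternative \cite[\S VII.1.3, \S VII.4.2]{Kato}.

Fix $\theta>0$ with $\im\theta$ in the strip, and let $\gamma\ge1$. Then
$$\Re L_\gamma^{(\im\theta)}\ge c\bigl(|D|^m+|x|^m+\gamma\min(|x|^\kappa,|x|^{-\kappa})\bigr)\ge c\bigl(|D|^m+\gamma^a\mathbf 1_{\{|x|\ge\gamma^{-a/m}\}}\bigr).$$
For the second inequality, use the term $|x|^m$ when $|x|\ge\gamma^{a/m}$ and the last term otherwise. By scaling, the right side is unitarily equivalent to $c\gamma^a(|D|^m+\mathbf 1_{\{|x|\ge1\}})$. The product of the projections $P_1=\mathbf 1_{\{|D|<1\}}$ and $P_2=\mathbf 1_{\{|x|<1\}}$ has Hilbert--Schmidt norm $\sqrt{2/\pi}$, so
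$$|D|^m+\mathbf 1_{\{|x|\ge1\}}\ge2-P_1-P_2\ge1-\norm{P_1P_2}>0.$$
Thus $\Sigma(\gamma)\ge c\gamma^a$.

To bound $\Psi$, fix a real $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\norm\chi=1$. Let $\rho=\gamma^{b/m}$ and $\phi(x)=\rho^{1/2}\chi(\rho(x-\rho))$. Then $\norm{H\phi}\le C\rho^m$, and $|f-f(\rho)|\le C\rho^{-\kappa-2}$ on the support of $\phi$. Since $\gamma=\rho^{m+\kappa+2}$,
$$\Psi(\gamma)\le\norm{(L_\gamma-\im\gamma f(\rho))\phi}\le C\rho^m=C\gamma^b.$$
This proves Theorem \ref{thm:law}. \qed

\subsection{Villani's problem}
From now on $H=-\partial_x^2+x^2$ and $L_\gamma$ is the operator \eqref{eq:villani}. Thus $Hh_j=(2j-1)h_j$, $\Psi\ge1$, and $N(\Lambda)\le1+\Lambda/2$. We first determine $\Psi$ up to constants.

\begin{lem}\label{lem:psi}
Let $0<r\le1$. If $\gamma r^2\omega(r)\ge1$, then $\Psi(\gamma)\ge r^{-2}/100$. If $\gamma r^2\omega(r)\le1$, then $\Psi(\gamma)\le C_0r^{-2}$, where $C_0\ge1$ is an absolute constant.
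\end{lem}

\begin{proof}
Let $\delta=1/100$ and suppose that $\Psi(\gamma)<\delta r^{-2}$. Then there are $\mu\in\R$ and $\psi\ne0$ such that $g=(L_\gamma-\im\mu)\psi$ satisfies $\norm g\le\delta r^{-2}\norm\psi$. Hence $H[\psi]=\Re\ip{\psi,g}\le\delta r^{-2}\norm\psi^2$. Partition $\R$ into intervals of length $r$. On one of them, say $I$, we must have
$$\int_I\bigl(r^2|\psi'|^2+r^2x^2|\psi|^2+r^4|g|^2\bigr)<2\delta\int_I|\psi|^2.$$
Multiplying $\psi$ by a constant, we may assume that $\int_I|\psi|^2=r$ and that $\psi=1$ at some point of $I$. Then $|\psi-1|\le\sqrt{2\delta}<\frac12$ on $I$. The term containing $x^2$ now shows that the midpoint of $I$ lies in $[-1/r,1/r]$. With $q=\psi'/\psi$, the other two terms give
$$\norm q_{L^2(I)}^2\le8\delta/r,\qquad\norm{g/\psi}_{L^1(I)}\le\sqrt{8\delta}/r.$$
On $I$ we have $\gamma f-\mu=\Im(q'+q^2+g/\psi)$. Integrating, we find a real affine $\ell$ with
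$$\gamma\norm{\Phi-\ell}_{L^2(I)}\le\bigl(2\sqrt{8\delta}+8\delta\bigr)r^{-1/2}<r^{-1/2}.$$
Thus $\gamma r^2\omega(r)<1$, which proves the first statement.

For the second, let $I$ and $\ell$ attain the minimum in $\omega(r)$, and let $x_I$ be the midpoint of $I$. With $\chi$ as above, put
$$\phi(x)=r^{-1/2}\chi\bigl((x-x_I)/r\bigr),\qquad\psi=(L_\gamma-\im\gamma\ell')^{-1}\phi.$$
Then $H[\phi]\le Cr^{-2}$ and $H[\psi]\le\norm\psi\le1/\Psi$. An integration by parts gives
$$\Bigl|\int(f-\ell')\phi\psi\Bigr|=\Bigl|\int_I(\Phi-\ell)(\phi\psi)'\Bigr|\le C\omega(r)\bigl(r\norm{\psi'}+\norm\psi\bigr).$$
Writing $y=(r^2\Psi)^{-1/2}$, we obtain
$$1=\ip{\phi,(L_\gamma-\im\gamma\ell')\psi}\le Cy+C\gamma r^2\omega(r)(y+y^2).$$
If $\gamma r^2\omega(r)\le1$, this bounds $y$ below by an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:villani}]
Statement (1) follows from the lemma, since $\Sigma\ge\Psi$.

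For (2), let $K=100C_0$ and $\Lambda=K\eta^{-1}r^{-2}$, so that $N(\Lambda)\le\Lambda$. Suppose that $\Sigma\ge\Lambda$ on a subset of $[\gamma,2\gamma]$ of measure at least $\eta\gamma$. Apply Theorem \ref{thm:main}(2), with $\gamma_0=\gamma$, at the coupling $\gamma_1=2Kr^{-2}\gamma$. It gives
$$\norm{\e^{-tL_{\gamma_1}}}\le\exp\bigl(1-Kt/(32r^2)\bigr).$$
By \eqref{eq:laplace}, $\Psi(\gamma_1)\ge K/(32\e r^2)>C_0r^{-2}$. The lemma then forces $\gamma_1r^2\omega(r)>1$, that is, $\gamma\omega(r)>1/(2K)$. This proves (2).

If $\omega(r)\ge r^k$ for small $r$, then (1) gives $\Sigma(\gamma)\ge c\gamma^{2/(k+2)}$ for large $\gamma$. Conversely, suppose that $\Sigma(\gamma)\ge\gamma^a$ for large $\gamma$. For small $r$ the conclusion of (2) fails with $\eta=1$ and $\gamma=(Cr^{-2})^{1/a}$. Hence $\omega(r)>c/\gamma=c'r^{2/a}$.
\end{proof}

\subsection{Random $f$}
It remains to prove Theorem \ref{thm:generic}. Note that $\norm f_\infty$ has a deterministic bound. Put $R=\gamma^3$ and take $\gamma$ large, so that in particular $1+\gamma\norm f_\infty\le R/8$. Write
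$$G=G(z)=(L_\gamma-z)^{-1}=(H+W)^{-1},\qquad W=\im\gamma f-z.$$
For $|z|\le R/2$ we have $\norm W_\infty\le R$. The operator $G$ is Hilbert--Schmidt. Its kernel is symmetric, because $L_\gamma^*$ is the complex conjugate of $L_\gamma$. Therefore
$$c_{jk}:=\tr(h_jGh_kG)=\iint G(x,y)^2h_j(x)h_k(y)\,\di x\,\di y.$$
We show that finitely many of these traces control $\norm G$, and then that they are typically of polynomial size.

\begin{lem}\label{lem:traces}
There are absolute constants $C,C_1$ such that, if $|z|\le R/2$, $\norm G\ge1$ and $J=C_1R^{24}$, then
$$\norm G^4\le CR^{16}\sum_{j,k\le J}|c_{jk}|^2.$$
\end{lem}

\begin{proof}
The identity $G=H^{-1}-H^{-1}(W-WGW)H^{-1}$ shows that $G=H^{-1/2}BH^{-1/2}$ with $\norm B\le3R^2\norm G$. For $\psi\in\cu Q$, integrating $(|\psi|^2)'$ over half-lines gives
$$|\psi(y)|^2\le\min(1,|y|^{-1})\,H[\psi].$$
By duality, $g_y=G(\cdot,y)$ satisfies $H[g_y]\le\norm B^2\min(1,|y|^{-1})$. Consequently
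$$H[g_y^2]\le4\norm{g_y}_\infty^2H[g_y]\le4\norm B^4\min(1,y^{-2}).$$
Integrating in $y$, we get $\sum_{j,k}(2j-1)|c_{jk}|^2\le16\norm B^4$. Since $c_{jk}=c_{kj}$,
\begin{equation}\label{eq:tail}
\sum_{\max(j,k)>J}|c_{jk}|^2\le CR^8\norm G^4/J.
\end{equation}

Next take unit vectors $\phi,\psi$ with $G\psi=\norm G\phi$ and $G^*\phi=\norm G\psi$. Then $\norm{H^{1/2}\phi}$ and $\norm{H^{1/2}\psi}$ are at most $3R^2$. By H\"older's inequality, the $L^{4/3}$ norms of $\phi$ and $\psi$ are at most $CR^2$. A second use of H\"older's inequality gives
$$\norm G^4=|\ip{\phi,G\psi}|^4\le CR^{16}\iint|G(x,y)|^4\,\di x\,\di y=CR^{16}\sum_{j,k}|c_{jk}|^2.$$
If $C_1$ is large, the contribution of \eqref{eq:tail} can be absorbed into the left side.
\end{proof}

The next lemma is a fractional moment bound, in the spirit of Aizenman and Molchanov \cite{AM}. Let $\cu E_z$ be the event that $z\notin\sigma(L_\gamma)$ and $\norm{G(z)}\le\e^R$.

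\begin{lem}\label{lem:moment}
There is $A=A(\beta)$ such that $\E\bigl[\mathbf 1_{\cu E_z}\norm{G(z)}^{1/2}\bigr]\le R^A$ for all large $\gamma$ and all $|z|\le R/2$.
\end{lem}

\begin{proof}
Let $Q(V)=\tr(GV)^2$. Then $c_{jj}=Q(h_j)$, and $4c_{jk}=Q(h_j+h_k)-Q(h_j-h_k)$ for $j\ne k$. Let $V$ be one of these functions $h_j$ or $h_j\pm h_k$, with $j,k\le J$. Condition on the coefficients that do not occur in $V$. The remaining one or two coefficients lie in $[-1,1]$ and have joint density at most $\alpha^{-2}J^{2\beta}$. We integrate first along lines in the direction $V$.

A line that misses $\cu E_z$ contributes nothing. On any other line choose a point $f_*$ of $\cu E_z$, with resolvent $G_*$. The relevant points of the line are then of the form $f_*+sV$ with $|s|\le2$. Let $\mu_n$ be the nonzero eigenvalues of $G_*V$. By the resolvent identity and Lidskii's theorem, at the point $f_*+sV$ we have
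\begin{equation}\label{eq:Q}
Q(V)=\sum_n\frac{\mu_n^2}{(1+\im\gamma s\mu_n)^2}.
\end{equation}
For $\psi$ orthogonal to $h_1,\dots,h_{n-1}$ we have $\norm{(H+W)\psi}\ge(2n-1-R)\norm\psi$. So $s_n(G_*)\le1/n$ for $n\ge R+1$, while $s_n(G_*)\le\e^R$ for all $n$. Since $\norm V_\infty\le2$, Weyl's inequality \cite[\S II.3]{GK} gives
$$\sum_n\log\bigl(1+16\gamma^2|\mu_n|^2\bigr)\le\sum_n\log\bigl(1+64\gamma^2s_n(G_*)^2\bigr)\le CR^2.$$
Therefore the terms of \eqref{eq:Q} with $|\mu_n|\le1/(4\gamma)$ have total size at most $CR^2$. There are at most $CR^2$ other terms, and each is bounded by $|s-\sigma_n|^{-2}$, where $\sigma_n=\im/(\gamma\mu_n)$. As $x\mapsto x^{1/4}$ is subadditive,
$$\int_{-2}^2|Q(V)|^{1/4}\,\di s\le CR^2.$$
It follows that $\E[\mathbf 1_{\cu E_z}|c_{jk}|^{1/4}]\le C\alpha^{-2}J^{2\beta}R^2$. By Lemma \ref{lem:traces},
$$\norm G^{1/2}\le1+CR^2\sum_{j,k\le J}|c_{jk}|^{1/4},$$
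and the lemma follows with $A=48\beta+53$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $X$ be the integral of $\mathbf 1_{\cu E_z}\norm{G(z)}^{1/2}$ over the disc $|z|\le R/2$. By Lemma \ref{lem:moment} and Markov's inequality, $X\le R^{A+3}$ with probability at least $1-\gamma^{-3}$. Assume that this holds, and let $\Lambda=\min(\Sigma(\gamma),\gamma^2)\ge1$.

By Lemma \ref{lem:det}, $\norm{\e^{-tL_\gamma}}\le\exp(16N(\Lambda)-\Lambda t/2)$. Hence, for large $\gamma$,
$$\norm{G(z)}\le4\e^{16+8\gamma^2}\le\e^R\quad\text{whenever }\Re z\le\Lambda/4.$$
In this half-plane, then, $\cu E_z$ holds and $\norm{G(z)}^{1/2}$ is subharmonic.

Let $\Re z=\Lambda/8$. If $|z|\le R/4$, the mean value inequality on a disc of radius $\frac18$ gives $\norm{G(z)}\le(64X/\pi)^2\le R^{2A+7}$. If $|z|>R/4$, then $|\Im z|\ge1+\gamma\norm f_\infty$, so $\norm{G(z)}\le1$. Put $\delta=\Lambda/\log R$. On the line $\Re z=-\delta$ we have $\norm{G(z)}\le1/\delta$. The three lines theorem, with $\theta=\delta/(\delta+\Lambda/8)\le8/\log R$, now gives
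$$\frac1{\Psi(\gamma)}\le\frac1\delta\bigl(\delta R^{2A+7}\bigr)^\theta\le\frac{\e^{16A+64}}\delta.$$
Thus $\Lambda\le C_\beta\Psi(\gamma)\log\gamma$. Since $\Psi(\gamma)\le\norm{L_\gamma h_1}\le1+\gamma\norm f_\infty$, for large $\gamma$ this implies $\Lambda<\gamma^2$, and so $\Lambda=\Sigma(\gamma)$.

We have shown that, for each large $\gamma$, the bound in the theorem fails with probability at most $\gamma^{-3}$. By Fubini's theorem, the set of $\gamma$ for which it fails has finite expected measure.
\end{proof}

\end{document}
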